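\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dividend barriers for every utility function]{Barrier Strategies Solve the Dividend Problem for Every Utility Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerber and Shiu asked how a company with a Brownian surplus should pay dividends in order to maximise the expected \emph{utility} of their present value. We prove that for every nondecreasing right-continuous utility function of at most exponential growth an optimal strategy exists and is a barrier strategy. The barrier depends on time and on the present value of the dividends already paid. Neither concavity nor smoothness of the utility is required. As a consequence, barrier strategies also solve the mean--variance, expected shortfall, quantile and target problems. The proof rests on an inequality for the value function which replaces the concavity known from the risk neutral case. We obtain it first in discrete time, for downward skip-free random walks whose steps have a log-concave distribution function. In that model we also show that every dividend policy is stochastically dominated by a barrier policy which randomises only at the barrier.
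\end{abstract}

\maketitle

\noindent{\small \textsc{Key words.} Dividend payout, Expected utility, Barrier strategy, Singular control, Markov decision process, Stochastic dominance.

\noindent\textsc{AMS subject classifications.} 93E20, 90C40, 91G05.}

\section{Introduction}

In the dividend problem of de Finetti \cite{deF} a company distributes its surplus so as to maximise the expected present value of the payments made before ruin. If the surplus is a Brownian motion with drift, the optimal rule is to pay whatever exceeds a constant barrier \cite{AT,JS,SLG}. This criterion ignores the variability of the present value. Gerber and Shiu \cite{GS} therefore proposed to maximise its expected utility. The value function then depends on three variables, namely time, the surplus and the dividends paid so far, and in general it is not concave in the surplus.

The known results concern particular utility functions. Grandits, Hubalek, Schachermayer and \v{Z}igo \cite{GHSZ} treat the exponential utility in the Brownian model. They show that a time-dependent barrier is optimal, provided that a certain integral equation has a suitable solution. Eisenberg and Kr\"uhner \cite{EK} bound the dividend rate and estimate how far some simple strategies are from optimality. B\"auerle and Ja\'skiewicz \cite{BJ} work in discrete time with general increments. They obtain a time-dependent band policy for the exponential utility and a partial description of the optimal policy for the power utility. Time-dependent barriers have also been shown to be optimal in risk neutral problems with a finite horizon \cite{DE,Miao}. To our knowledge, no published work determines the form of the optimal Brownian strategy unconditionally for a utility function that is not affine.

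We show that the form of the solution does not depend on the utility at all. Let $U$ be nondecreasing, right-continuous and of at most exponential growth. Our main result, Theorem \ref{th:main}, provides a function $b(t,y)$ with the following property. If $y$ is the present value of the dividends paid up to time $t$, then it is optimal to pay just enough to keep the surplus at or below $b(t,y)$. For the exponential utility $b$ does not depend on $y$, so the strategy has the form proposed in \cite{GHSZ}, without any additional assumption. Since $U$ may have kinks, jumps and convex parts, the theorem also yields optimal barriers for mean--variance and quantile criteria.

The source of this structure is the following property of the value function $V$, where $\delta$ is the discount rate: for every $d>0$,
\begin{equation}\label{intro}
x\mapsto V(t,x+d,y)-V(t,x,y+e^{-\delta t}d)\quad\text{is nonincreasing.}
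\end{equation}
Thus the advantage of retaining the amount $d$ over paying it out falls as the surplus grows. For a linear utility \eqref{intro} says that $V$ is concave in $x$. Unlike concavity, it holds for every $U$. We prove it by backward induction in the model of \cite{BJ}, for downward skip-free increments with a log-concave distribution function, and then pass to the diffusion limit. The induction gives more in discrete time: every policy is stochastically dominated by a randomised barrier policy (Theorem \ref{th:dom}). An example shows that the barrier structure can fail for the fair coin-tossing walk. In the Brownian model we construct the optimal strategy path by path, and verify it without using any derivative of $V$ or any regularity of $b$.

Several of our tools are classical. The accumulated reward is used as a state variable as in \cite{BR,BJ}. Lemma \ref{lem:kernel} is a variant of the variation diminishing property of log-concave kernels \cite{Ka}, and the exchange of actions in Lemma \ref{lem:exchange} is modelled on the usual proofs of supermodularity \cite{To}. The diffusion limit is a Markov chain approximation in the sense of \cite{KD}, and Lemma \ref{lem:wait} adapts the $\varepsilon$-optimal stopping times of optimal stopping theory \cite{PS}.

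Section 2 describes the two models. Section 3 deals with discrete time and Section 4 with the Brownian model. Criteria other than expected utility are treated in Section 5, and Section 6 lists the questions that remain.

\section{The Models}

By a \emph{utility function} we mean any nondecreasing right-continuous function $U:\R\to\R$. Such a function is upper semicontinuous. A utility given only on $[0,\infty)$ is extended by the constant $U(0)$. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$.

\subsection{Discrete time}
Let $Z,Z_1,Z_2,\ldots$ be i.i.d.\ integer-valued random variables with $q_j=\PP(Z=j)$ and $F(j)=\PP(Z\le j)$. The surplus starts at $x_0=x\in\N_0$. If $x_n\ge0$, a dividend $a_n\in\{0,\ldots,x_n\}$ is paid and
$$x_{n+1}=x_n-a_n+Z_{n+1}.$$
If $x_n<0$, the company is ruined, $a_n=0$ and $x_{n+1}=x_n$. Policies may be history-dependent and randomised. That is, $a_n$ and $Z_n$ are adapted to a filtration $(\mathcal G_n)$ such that $Z_{n+1}$ is independent of $\mathcal G_n$. For $\beta\in(0,1)$ and $y\in\R$ put
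$$y_n=y+\sum_{k<n}\beta^ka_k,\qquad \xi=\sum_{k\ge1}\beta^kZ_k^+ .$$
The aim is to maximise $\E U(y_\infty)$. We assume the following.
\begin{itemize}
\item[(A1)] $\PP(Z\ge-1)=1$, $0<q_{-1}<1$, and $F(j)^2\ge F(j-1)F(j+1)$ for all $j$.
\item[(A2)] $\E Z^+<\infty$, and $\E U^+(c+\xi)<\infty$ for all $c\in\R$.
\end{itemize}
An induction on $n$ shows that under every policy
\begin{equation}\label{dbound}
y_n+\beta^nx_n^++\sum_{k>n}\beta^kZ_k^+\le y+x+\xi .
\end{equation}

\begin{remark}
The last condition in (A1) holds if $(q_j)$ is log-concave, for instance if $Z+1$ is Poisson, binomial or geometric. It also holds if $q_0\ge q_1\ge q_2\ge\ldots$.
\end{remark}

\begin{definition}
Let $b_n:\R\to\N_0\cup\{\infty\}$ for $n\in\N_0$. The \emph{barrier policy} with barriers $(b_n)$ pays, before ruin,
$$a_n=\min\{a\in\N_0:\ x_n-a\le b_n(y_n+\beta^na)\}.$$
\end{definition}

In other words, it pays unit by unit until the surplus no longer exceeds the current barrier.

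\subsection{Continuous time}
Let $\mu\in\R$ and $\sigma,\delta>0$. Let $B$ be a Brownian motion on any filtered probability space satisfying the usual conditions, and let $R_t=x+\mu t+\sigma B_t$ with $x\ge0$. A \emph{strategy} is an adapted, nondecreasing, right-continuous process $D$ with $D_{0-}=0$. The surplus is $X=R-D$, and ruin occurs at $\tau=\inf\{t\ge0:X_t\le0\}$. On $\{\tau<\infty\}$ we require that $X_\tau=0$ and that $D$ is constant after $\tau$. Put
$$Y_t=y+\int_{[0,t]}e^{-\delta s}\,dD_s,\qquad I=Y_\infty-y=\delta\int_0^\infty e^{-\delta s}D_s\,ds .$$
The problem of Gerber and Shiu is to maximise $\E U(Y_\infty)$, originally with $y=0$. Our only assumption is
\begin{itemize}
\item[(B)] $U(z)\le Ce^{C|z|}$ for some constant $C$ and all $z$.
\end{itemize}
We call $W_t=Y_t+e^{-\delta t}X_t$ the \emph{wealth}. Integration by parts gives
\begin{equation}\label{W}
W_t=e^{-\delta t}\Big(y+R_t+\delta\int_0^te^{\delta s}Y_s\,ds\Big).
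\end{equation}
Hence $W$ is continuous, depends monotonically on the past of $Y$, and satisfies
\begin{equation}\label{dW}
dW_t=\delta(Y_t-W_t)\,dt+e^{-\delta t}(\mu\,dt+\sigma\,dB_t).
\end{equation}

Given a path of $R$ and any nondecreasing function $Y:[0,\infty)\to[y,\infty)$, we define $W$ by \eqref{W} and put $X_t=e^{\delta t}(W_t-Y_t)$.

\begin{definition}\label{def:barrier}
Let $b:[0,\infty)\times\R\to[0,\infty]$. Suppose that for each path of $R$ there is a pointwise smallest nondecreasing function $Y\ge y$ such that
\begin{equation}\label{below}
X_t\le b(t,Y_t)
\end{equation}
for all $t\ge0$. Suppose also that its right-continuous version, stopped at ruin, comes from a strategy. This strategy is called the \emph{barrier strategy} with barrier $b$.
\end{definition}

\begin{remark}
If $b$ does not depend on $y$, the smallest function corresponds to the usual reflection $D_t=\sup_{s\le t}(R_s-b(s))^+$. In general a payment moves the barrier, so lump sums may occur at positive times.
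\end{remark}

\section{The Discrete Time Model}

Throughout this section (A1) and (A2) are in force, except in Example \ref{ex}.

\subsection{Optimality equation and the key inequality}
Fix a horizon $N$. Let $J_n^N(x,y)$ be the optimal expected utility when $(x_n,y_n)=(x,y)$ and dividends may be paid at the times $n,\ldots,N-1$. We omit the superscript while $N$ is fixed. Then $J_N(x,y)=J_n(-1,y)=U(y)$, and for $n<N$ and $x\ge0$,
\begin{equation}\label{bellman}
J_n(x,y)=\max_{0\le a\le x}G_n(x-a,y+\beta^na),\qquad G_n(x,y):=\sum_jq_jJ_{n+1}(x+j,y).
\end{equation}
All terms are finite by (A2), because
\begin{equation}\label{Jbound}
U(y)\le J_n(x,y)\le \E U\big(y+\beta^n(x^++\xi)\big).
\end{equation}
The function $J_n$ is nondecreasing in $y$, and strictly increasing in $y$ if $U$ is strictly increasing. Moreover, for $n<N$,
\begin{equation}\label{basic}
J_n(x,y)\ge J_n(x-a,y+\beta^na)\quad(0\le a\le x),\qquad J_n\ge J_{n+1}.
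\end{equation}
The second inequality holds because a policy that is started one period earlier is discounted less.

We say that $f:\{-1,0,1,\ldots\}\to\R$ has \emph{property} (S) if
$$f(z+1)\ge0\quad\text{implies}\quad f(z)>f(z+1).$$
In this case $\{f\ge0\}$ is an initial segment on which $f$ is strictly decreasing. Nothing is required of $f$ where it is negative.

\begin{lemma}\label{lem:kernel}
Let $f$ have property {\rm (S)}. Put $g(-1)=f(-1)$ and $g(x)=\sum_jq_jf(x+j)$ for $x\ge0$, where the series are assumed to converge absolutely. Then $g$ has property {\rm (S)}.
\end{lemma}

\begin{proof}
Let $g(x+1)\ge0$. Then $f(x)\ge0$, for otherwise $f<0$ on $\{x,x+1,\ldots\}$ and $g(x+1)<0$. If $x=-1$, we have $f(z)<f(-1)$ for all $z\ge0$, and so $g(0)<g(-1)$.

Let $x\ge0$. If $f\ge0$ everywhere, then $f$ is strictly decreasing and the claim is clear. Otherwise let $m\ge x$ be the last point with $f(m)\ge0$. Put $c_m=f(m)\ge0$ and $c_i=f(i)-f(i+1)>0$ for $i<m$. Summation by parts gives
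$$g(z)=\sum_{i=x-1}^mc_iF(i-z)-\sum_{i>m}q_{i-z}|f(i)|,\qquad z\in\{x,x+1\}.$$
By (A1) the ratio $F(j)/F(j-1)$ is nonincreasing in $j\ge0$. Let $r=F(m-x)/F(m-x-1)\ge1$. Then
$$F(i-x)\ge rF(i-x-1)\qquad\text{for } x-1\le i\le m,$$
and for $i=x-1$ the inequality is strict, since $F(-1)>0=F(-2)$. For $i>m$ and $j=i-x$ we have $q_j/F(j-1)\le q_{j-1}/F(j-2)$, and hence
$$q_j\le q_{j-1}\frac{F(j-1)}{F(j-2)}\le rq_{j-1}.$$
Comparing term by term, we obtain $g(x)>rg(x+1)\ge g(x+1)$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $U$ be strictly increasing, $n<N$, $e\in\N$ and $y'\ge y+\beta^ne$. Put
$$\Delta(x)=J_n(x+e,y)-J_n(x,y'),\qquad x\ge-1 .$$
Suppose that $\Delta(x+1)\ge0$ and that some payment $a<e$ is optimal at time $n$ in the state $(x+1+e,y)$. Then $\Delta(x)>\Delta(x+1)$.
\end{lemma}

\begin{proof}
Consider the statement
\begin{itemize}
\item[$(*)_n$] for all $e\in\N$ and $y'>y+\beta^ne$, the function $\Delta$ has property (S).
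\end{itemize}
It is true for $n=N$, where $\Delta<0$. It also follows from the lemma at time $n$. Indeed, if a payment $a\ge e$ is optimal in $(x+1+e,y)$, then
\begin{equation}\label{large}
J_n(x+1+e,y)=J_n(x+1,y+\beta^ne),
\end{equation}
and this gives $\Delta(x+1)<0$ when $y'>y+\beta^ne$. So it suffices to deduce the lemma at time $n$ from $(*)_{n+1}$.

Let $a'$ be an optimal payment in $(x,y')$ if $x\ge0$, and let $a'=0$ if $x=-1$. Put
$$\bar x=x-a',\qquad \bar e=e-a+a'\ge1,\qquad \bar y=y+\beta^na,\qquad \bar y'=y'+\beta^na'.$$
Then $\bar y'\ge\bar y+\beta^n\bar e>\bar y+\beta^{n+1}\bar e$. By $(*)_{n+1}$ the function
$$f(z)=J_{n+1}(z+\bar e,\bar y)-J_{n+1}(z,\bar y')$$
has property (S). So does the function $g$ of Lemma \ref{lem:kernel}, and $g(z)=G_n(z+\bar e,\bar y)-G_n(z,\bar y')$ for $z\ge0$.

The payment $a'$ is feasible in $(x+1,y')$, and $a$ is optimal in $(x+1+e,y)$. Hence
$$g(\bar x+1)\ge\Delta(x+1)\ge0 .$$
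The payment $a$ is feasible in $(x+e,y)$, because $a\le e-1\le x+e$. For $x\ge0$ this gives $\Delta(x)\ge g(\bar x)$. For $x=-1$ the same inequality follows from both parts of \eqref{basic}:
$$\Delta(-1)=J_n(e-1,y)-U(y')\ge J_{n+1}(\bar e-1,\bar y)-U(y')=f(-1)=g(-1).$$
Altogether, $\Delta(x)\ge g(\bar x)>g(\bar x+1)\ge\Delta(x+1)$.
\end{proof}

We now pass to the infinite horizon. From here on, let
$$J_n(x,y):=\lim_{\varepsilon\downarrow0}\lim_{N\to\infty}J_n^N(x,y+\varepsilon).$$
Both limits are monotone. Theorem \ref{th:dbarrier} will show that $J_0$ is the value function.

\begin{theorem}\label{th:dkey}
For every utility function the functions $J_n$ satisfy \eqref{bellman} and \eqref{Jbound}. For all $n\in\N_0$, $e\in\N$ and $y\in\R$, the function
$$x\mapsto J_n(x+e,y)-J_n(x,y+\beta^ne)$$
is nonnegative and nonincreasing on $\N_0$.
\end{theorem}

\begin{proof}
Relations \eqref{bellman} and \eqref{Jbound} pass to the limit by monotone and dominated convergence and the right-continuity of $U$. It is enough to prove the last assertion for $J_n^N$. We may assume that $U$ is strictly increasing, since adding $\varepsilon z$ to $U(z)$ changes $J_n^N(x,y)$ by at most $\varepsilon(|y|+x+\E\xi)$. The function in question is then $\Delta$ with $y'=y+\beta^ne$, and it is nonnegative by \eqref{basic}. If $\Delta(x+1)=0$, there is nothing to show. If $\Delta(x+1)>0$, then by \eqref{large} every optimal payment in $(x+1+e,y)$ is less than $e$, and Lemma \ref{lem:exchange} applies.
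\end{proof}

\subsection{Optimal policy and its structure}

\begin{theorem}\label{th:dbarrier}
For every utility function, the barrier policy with
$$b_n(y)=\sup\{x\in\N:\ J_n(x,y)>J_n(x-1,y+\beta^n)\},\qquad\sup\emptyset=0,$$
is optimal from every initial state $(x,y)$, and its expected utility is $J_0(x,y)$.
\end{theorem}

\begin{proof}
For any policy and $\varepsilon>0$, Fatou's lemma gives
$$\E U(y_\infty)\le\liminf_N\E U(y_N+\varepsilon)\le\lim_NJ_0^N(x,y+\varepsilon).$$
Hence $\E U(y_\infty)\le J_0(x,y)$.

For $x\ge1$, equation \eqref{bellman} can be written as
\begin{equation}\label{unit}
J_n(x,y)=\max\{G_n(x,y),\,J_n(x-1,y+\beta^n)\}.
\end{equation}
By Theorem \ref{th:dkey} with $e=1$, we have $J_n(x,y)=G_n(x,y)$ for $0\le x\le b_n(y)$ and $J_n(x,y)=J_n(x-1,y+\beta^n)$ for $x>b_n(y)$. So the barrier policy attains the maximum in \eqref{bellman}. Under this policy, by \eqref{Jbound},
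$$J_0(x,y)=\E J_n(x_n,y_n)\le\E U\Big(y_n+\beta^nx_n^++\sum_{k>n}\beta^kZ_k^+\Big).$$
The argument of $U$ tends to $y_\infty$ almost surely and is bounded as in \eqref{dbound}. Upper semicontinuity and the reverse Fatou lemma yield $J_0(x,y)\le\E U(y_\infty)$.
\end{proof}

We next remove the utility function from the statement. Fix the initial surplus and let $y=0$. Think of each dividend as being paid unit by unit. A \emph{rule} $p$ specifies the probability $p(n,x,y)$ of paying one more unit at time $n$, when the current surplus is $x\ge1$ and the current present value is $y$. Only countably many triples can occur, so the rules form a compact metrisable space. We call $p$ a \emph{randomised barrier policy} if
\begin{equation}\label{rb}
p(n,x,y)>0\quad\text{implies}\quad p(n,x',y)=1\ \text{ for all }x'>x .
\end{equation}
For given $(n,y)$ such a policy randomises at no more than one level. Condition \eqref{rb} is closed under limits.

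\begin{theorem}\label{th:dom}
For every policy there is a randomised barrier policy, with the same initial surplus, under which $y_\infty$ is stochastically larger.
\end{theorem}

\begin{proof}
Let $H$ be the distribution function of $y_\infty$ under the given policy, and let $H_p$ be that under the rule $p$. The probability of each finite history is continuous in $p$, and $y_\infty-y_n\to0$ in probability, uniformly over all policies. Hence $p\mapsto H_p$ is weakly continuous.

Let $\mathcal P_N$ be the compact set of rules that pay nothing from time $N$ on. For any policy, the law of $y_N$ is also produced by a rule in $\mathcal P_N$. To see this, let $p(n,x,y)$ for $n<N$ be the conditional probability that the policy pays one more unit, given that it visits $(n,x,y)$. No triple is visited twice, so by induction both have the same visiting probabilities; this is the argument of \cite{DS}. Since a mixture of policies is a policy, the set $\{H_p:p\in\mathcal P_N\}$ is convex.

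Let $p_N\in\mathcal P_N$ minimise the continuous function
$$\Phi_N(p)=\int_0^\infty\Big(\big((H_p(z)-H(z))^+\big)^2+\frac{H_p(z)}N\Big)e^{-z}\,dz .$$
Comparison with the given policy stopped at time $N$ shows that $\Phi_N(p_N)\to0$. By the first order condition, $p_N$ also minimises $\int_0^\infty H_p\varphi\,dz$ over $\mathcal P_N$, where
$$\varphi(z)=\big(2(H_{p_N}(z)-H(z))^++1/N\big)e^{-z}>0 .$$
Equivalently, $p_N$ is optimal for the horizon $N$ and the strictly increasing utility given by $U(z)=\int_0^z\varphi$ for $z\ge0$ and $U(z)=z$ for $z<0$. In every triple that it visits with positive probability, $p_N$ therefore uses only decisions that attain the maximum in the version of \eqref{unit} for the horizon $N$.

Apply Lemma \ref{lem:exchange} with $e=1$ and $y'=y+\beta^n$. It shows that if not paying is optimal at the surplus $x+1\ge2$, then not paying is the only optimal decision at the surplus $x$. For each $(n,y)$ there is thus a level, possibly infinite, above which only paying is optimal and below which only not paying is optimal. After changing $p_N$ on triples that it does not visit, we may assume that it satisfies \eqref{rb}. Any limit point $p$ of $(p_N)$ satisfies \eqref{rb} and $H_p\le H$ almost everywhere, hence everywhere.
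\end{proof}

For a linear utility, barriers are optimal when the steps are $\pm1$ \cite{Mo}. The next example shows that log-concavity cannot simply be dropped from (A1).

\begin{example}\label{ex}
Let $q_{-1}=q_1=\frac12$, $y=0$ and
$$U(z)=1[z\ge\tfrac12]+3\cdot1[z\ge\tfrac52]+1[z\ge1+2\beta^2].$$
We claim that for $\beta$ close to $1$ the company must pay at time $0$ if $x=1$, and must not pay if $x=2$. So no barrier policy is optimal from both states.

Let $m$ be the number of units paid so far and $w$ the surplus plus $m$. Put $(u_0,\ldots,u_3)=(0,1,1,4)$. For $m\le3$ define $\psi(4,m)=5$, and let $\psi(\cdot,m)$ be affine on $[m-1,3]$ with $\psi(m-1,m)=u_m$ and $\psi(3,m)=\frac92$. Then $\psi$ is concave in $w$ and nonincreasing in $m\le w$. Hence $\psi(w,m)$ is a supermartingale until ruin occurs or $w=4$. At that time it is an upper bound for the utility, unless exactly three units have been paid and they are worth at least $1+2\beta^2$.

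If $x=1$ and $a_0=0$, three units are worth at most $2\beta+\beta^2<1+2\beta^2$. The payoff is therefore at most $\psi(1,0)=\frac94$. If $x=2$ and $Z_1=-1$, three units are worth at most $1+\beta^2+\beta^3<1+2\beta^2$. If $x=2$ and $Z_1=1$, the utility is at most $5=\psi(3,a_0)+\frac12$. So for $x=2$ and $a_0\ge1$ the payoff is at most $\psi(2,1)+\frac14=\frac{10}3+\frac14$.

Now consider the policy that pays $a_0$, waits until $w=3$, and from then on pays the whole surplus. As $\beta\uparrow1$, its payoff tends to $\psi(1,1)+\frac18=\frac{55}{24}>\frac94$ for $(x,a_0)=(1,1)$. For $(x,a_0)=(2,0)$ it tends to $\psi(2,0)+\frac14=\frac{27}8+\frac14>\frac{10}3+\frac14$. This proves the claim.
\end{example}

\section{The Brownian Model}

Throughout this section $U$ is a utility function satisfying (B).

\subsection{The value function and the key inequality}
For $t,y\in\R$ and $x\ge0$ define
$$V(t,x,y)=\sup\E U\big(y+e^{-\delta t}I\big),$$
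where the supremum runs over all strategies for the initial surplus $x$. This is the value of the problem started at time $t$ with $X_{t-}=x$ and $Y_{t-}=y$. The function $V$ is nonincreasing in $t$ and nondecreasing in $x$ and $y$, and $V(t,0,y)=U(y)$. Since a lump sum may be paid at once,
\begin{equation}\label{pay}
V(t,x+d,y)\ge V(t,x,y+e^{-\delta t}d),\qquad d\ge0 .
\end{equation}

Let $M_t=\sup_{s\le t}(\mu s+\sigma B_s)$, and in this section let $\xi=\delta\int_0^\infty e^{-\delta s}M_s\,ds$. This variable has all exponential moments, because $\sup_s|B_s|/(1+s)$ has Gaussian tails. Every strategy satisfies $D_t\le x+M_t$. This inequality implies
\begin{equation}\label{cbound}
I\le x+\xi,\qquad W_t=y+\delta\int_0^te^{-\delta s}D_s\,ds+e^{-\delta t}R_t\le x+y+\xi .
\end{equation}
Consequently
\begin{equation}\label{Gamma}
U(y)\le V(t,x,y)\le\Gamma(t,y+e^{-\delta t}x),\qquad\Gamma(t,w):=\E U(w+e^{-\delta t}\xi)<\infty .
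\end{equation}
By (B), these bounds justify the uses of uniform integrability and of the reverse Fatou lemma below.

\begin{lemma}\label{lem:cont}
\begin{itemize}
\item[(a)] $V$ is continuous on $\{x>0\}$ and upper semicontinuous on $\{x\ge0\}$.
\item[(b)] For every strategy started at time $t\ge0$ and every bounded stopping time $\rho$ with $t\le\rho\le\tau$, we have $\E U(Y_\infty)\le\E V(\rho,X_\rho,Y_\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x>0$, let $r>0$ be small and put $\varepsilon=r^2$. By monotonicity, it suffices to show that
\begin{equation}\label{sandwich}
V(t-\varepsilon,x+\varepsilon,y+\varepsilon)\le V(t+\varepsilon,x-\varepsilon,y-\varepsilon)+o(1)\qquad\text{as }r\downarrow0 .
\end{equation}
Take a strategy for the surplus $x+\varepsilon$, with present value $I$. Starting from $x-\varepsilon$, pay nothing until the time $T$ at which the surplus has risen by $r$. If ruin has not occurred, pay $r-2\varepsilon$ and then follow an independent copy of the given strategy. Consider the event that $T\le r^{3/2}$, ruin does not precede $T$, and $I\le r^{-1/4}$. Its probability tends to $1$, uniformly over the strategies. On this event, for small $r$,
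$$\big[y-\varepsilon+e^{-\delta(t+\varepsilon+T)}(r-2\varepsilon+I)\big]-\big[y+\varepsilon+e^{-\delta(t-\varepsilon)}I\big]\ge e^{-\delta t}r-O(r^{5/4})>0 .$$
Uniform integrability gives \eqref{sandwich}.

Next, $I\le x+M_{\tau_0}$, where $\tau_0$ is the ruin time without dividends. As $x\downarrow0$, this bound tends to $0$ in probability. Upper semicontinuity at $x=0$ now follows from that of $U$.

(b) Let $E\in\mathcal F_\rho$ be an event of positive probability on which $\rho\ge s$, $X_\rho\le x'$ and $Y_\rho\le y'$. Under $\PP(\cdot\,|E)$, the process $D_{\rho+\cdot}-D_\rho$ is a strategy for the initial surplus $x'$. Hence $\E[U(Y_\infty)|E]\le V(s,x',y')$. Partition the range of $(\rho,X_\rho,Y_\rho)$ into small cubes, sum over them, and let the mesh tend to zero using (a).
\end{proof}

We approximate $R$ by a random walk that stays put with probability $\frac12$. In view of Example \ref{ex}, the usual walk with steps $\pm1$ would not serve. Fix $h>0$ and take independent fair coins, independent of everything else. Put $T_0=0$. If the $k$th coin shows heads, let $T_k=T_{k-1}$. Otherwise let $T_k$ be the first time after $T_{k-1}$ at which $R$ has moved by $\pm h$. The variables $Z_k=(R_{T_k}-R_{T_{k-1}})/h$ are i.i.d.\ with values in $\{-1,0,1\}$ and $q_0=\frac12$. They satisfy (A1), because $(q_{-1}+\frac12)^2\ge q_{-1}$.

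Let $m=\E T_1$ and $\beta=e^{-\delta m}$. For $x\in h\N$, let $J^h(x,y)$ be the value of the discrete time problem with the initial surplus $x/h-1$ and the payoff $\E U(y+h\sum_k\beta^ka_k)$. Thus the monetary level $0$ corresponds to the ruin state $-1$.

\begin{lemma}\label{lem:limit}
Let $U$ be bounded above. If $h\to0$, $h\N\ni x_h\to x>0$ and $y_h\to y$, then $J^h(x_h,y_h)\to V(0,x,y)$.
\end{lemma}

\begin{proof}
Put $\theta(s)=T_{\lfloor s/m\rfloor}$. The increments $T_k-T_{k-1}$ are i.i.d., their mean $m$ is of exact order $h^2$, and their variance is $O(h^4)$. By Kolmogorov's inequality, $\sup_{s\le L}|\theta(s)-s|\to0$ in probability for each $L$. If $C_k=h(a_0+\ldots+a_k)$ is the money paid up to step $k$, then the discrete present value is
$$I^h=h\sum_k\beta^ka_k=\delta\int_0^\infty e^{-\delta s}C_{\lfloor s/m\rfloor}\,ds .$$
Fix $\varepsilon\in(0,x)$.

Take an optimal discrete policy and pay $ha_k$ at time $T_k$. This is a strategy $D$ for the surplus $x_h$, in the filtration generated by $B$ and all the coins. It is ruined exactly when the discrete model is ruined. Since $C_k\le D_{T_k}$,
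$$I^h\le\delta\int_0^Le^{-\delta s}D_{\theta(s)}\,ds+\delta\int_L^\infty e^{-\delta s}(x_h+M_{\theta(s)})\,ds .$$
We have $\E\theta(s)\le s$, so Doob's inequality gives $\E M_{\theta(s)}\le|\mu|s+2\sigma\sqrt s$. Hence the second term is small in expectation for large $L$, uniformly in $h$. If $|\theta(s)-s|\le\eta$ on $[0,L]$, the first term is at most $e^{\delta\eta}I\le I+(e^{\delta\eta}-1)(x_h+\xi)$. Therefore $\PP(I^h>I+\varepsilon)\to0$, and
$$J^h(x_h,y_h)\le V(0,x_h,y_h+\varepsilon)+o(1).$$

Conversely, take a strategy $D$ for the surplus $x-\varepsilon$ and put $C_k=h\lfloor D_{T_k}/h\rfloor$. These payments are feasible from $x_h$ once $x_h\ge x-\varepsilon+3h$. Indeed, the monetary surplus after the $k$th payment is at least $3h$ as long as $T_k\le\tau$. At the first $k$ with $T_k>\tau$ it is at least $h$, because $R_{T_k}\ge R_\tau-2h$. Afterwards nothing is paid. Moreover, $Z_{k+1}$ is independent of the first $k$ coins and of $(B,D)$ stopped at $T_k$. So we have defined a policy. If $|\theta(s)-s|\le\eta$ on $[0,L]$, then
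$$I^h\ge\delta\int_\eta^Le^{-\delta s}D_{s-\eta}\,ds-h .$$
Hence $\PP(I^h<I-\varepsilon)\to0$. Taking the supremum over $D$, we obtain
$$\liminf J^h(x_h,y_h)\ge V(0,x-\varepsilon,y-2\varepsilon).$$
Let $\varepsilon\downarrow0$ in both bounds and use Lemma \ref{lem:cont}(a).
\end{proof}

\begin{theorem}\label{th:key}
For all $t,y\in\R$ and $d>0$, the function
$$x\mapsto V(t,x+d,y)-V(t,x,y+e^{-\delta t}d)$$
is nonnegative and nonincreasing on $(0,\infty)$.
\end{theorem}

\begin{proof}
Nonnegativity is \eqref{pay}. Replacing $U$ by $z\mapsto U(y+e^{-\delta t}z)$, we may assume that $t=y=0$. The value functions for $\min\{U,k\}$ increase to $V$ as $k\to\infty$, so we may also assume that $U$ is bounded above. By Theorems \ref{th:dkey} and \ref{th:dbarrier}, $J^h(x+d,0)-J^h(x,d)$ is nonincreasing in $x\in h\N$ for each $d\in h\N$. Now apply Lemma \ref{lem:limit}.
\end{proof}

\subsection{Optimal strategy and its structure}
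We define the barrier by
\begin{equation}\label{b}
b(t,y)=\inf\big\{x>0:\ V(t,x+d,y-e^{-\delta t}d)=V(t,x-d,y+e^{-\delta t}d)\text{ for some }d\in(0,x)\big\},
\end{equation}
with $\inf\emptyset=\infty$. It is convenient to use the wealth as a coordinate. For $a\le w$ put
$$v(t,w,a)=V\big(t,e^{\delta t}(w-a),a\big).$$
The function $v$ is continuous on $\{w>a\}$ and nondecreasing in $w$. By \eqref{pay} it is nonincreasing in $a$. We call an interval $[a_1,a_2]$ \emph{flat at} $(t,w)$ if $a_2<w$ and $v(t,w,a_1)=v(t,w,a_2)$. Subintervals of flat intervals are flat. Theorem \ref{th:key} implies that
\begin{equation}\label{up}
\text{an interval that is flat at $(t,w)$ is flat at $(t,w')$ for all $w'>w$.}
\end{equation}
Furthermore, \eqref{b} says that
\begin{equation}\label{above}
X_t>b(t,Y_t)\iff[Y_t-\eta,Y_t+\eta]\text{ is flat at $(t,w)$ for some $\eta>0$ and $w<W_t$.}
\end{equation}

Fix $x>0$ and $y\in\R$. For $h\in\{2^{-k}:k\in\N\}$ and $a\in\R$ consider the closed set
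$$K^h_a=\{(t,w):\ w\ge a+3h\ \text{ and }\ [a-h,a+2h]\text{ is flat at }(t,w)\}.$$
We define a right-continuous step function $Y^h$ and, through \eqref{W}, its wealth $W^h$. The function starts from the level $y$. It moves from its current level $a$ to $a+h$ as soon as $(t,W_t^h-h)\in K_a^h$. Several moves may occur at the same time, and ruin is ignored for the moment.

The surplus is positive after each move. So the associated dividends are at most $x+M_t$, there are finitely many moves in bounded time, and $W^h\le x+y+\xi$ as in \eqref{cbound}. The process $Y^h$ is adapted to the filtration of $B$, and by construction
\begin{equation}\label{notin}
(t,W_t^h-h)\notin K^h_{Y_t^h}\qquad\text{for all }t\ge0 .
\end{equation}

\begin{lemma}\label{lem:path}
As $h\downarrow0$, the functions $Y^h$ increase to a function $Y^*$, and $W^h$ increases locally uniformly to the wealth $W^*$ of $Y^*$. Moreover:
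\begin{itemize}
\item[(a)] $Y^*$ satisfies \eqref{below} for all $t$.
\item[(b)] If a nondecreasing function $Y\ge y$ satisfies \eqref{below} on $[0,t]$, then $Y_t^*\le Y_t$.
\item[(c)] Let $\tau=\inf\{t\ge0:W_t^*\le Y^*_{t+}\}$. If $\tau<\infty$, then $Y^*_{\tau+}=W^*_\tau$.
\end{itemize}
In particular, the barrier strategy with barrier $b$ exists and is adapted to the augmented filtration of $B$.
\end{lemma}

\begin{proof}
Let $Y\ge y$ be nondecreasing with wealth $W$, and suppose that $Y_t^h>Y_t$. Consider the first move of $Y^h$, say from $a$ to $a+h$ at time $s\le t$, for which $a+h>Y_s$. Then $Y^h\le Y$ on $[0,s)$. Therefore
\begin{equation}\label{first}
a\le Y_s<a+h,\qquad W_s^h\le W_s,\qquad(s,W_s^h-h)\in K_a^h .
\end{equation}
For $Y=Y^{h/2}$, relations \eqref{first} and \eqref{up} give $(s,W_s-h/2)\in K^{h/2}_{Y_s}$, which contradicts \eqref{notin}. So $Y^h\le Y^{h/2}$. The limit $Y^*$ is locally bounded, and the convergence of $W^h$ follows from \eqref{W}.

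(b) By \eqref{first}, the interval $[Y_s-h,Y_s+h]$ is flat at $(s,W_s^h-h)$, and $W_s^h-h<W_s$. By \eqref{above}, $Y$ violates \eqref{below} at time $s$. Hence a function $Y$ as in (b) satisfies $Y_t^h\le Y_t$ for all $h$.

(a) Suppose that $Y^*$ violates \eqref{below} at time $t$, and take $\eta$ and $w$ from \eqref{above}. For small $h$ we have
$$[Y_t^h-h,Y_t^h+3h]\subset[Y_t^*-\eta,Y_t^*+\eta]\quad\text{and}\quad W_t^h-h\ge w .$$
Together with \eqref{up}, this contradicts \eqref{notin}.

(c) By right-continuity, $W_\tau^*\le Y_{\tau+}^*$. Suppose that $W^*_\tau<l<Y^*_{\tau+}$. We have $y\le W^*_\tau$ and $Y^*\le W_\tau^*$ on $[0,\tau)$. So for every $\varepsilon>0$ and all small $h$, the function $Y^h$ moves above $l$ at some time $s\in[\tau,\tau+\varepsilon]$. At that time $W_s^*\ge W_s^h>l$. Letting $\varepsilon\downarrow0$ gives $W^*_\tau\ge l$, a contradiction.
\end{proof}

The next lemma says that nothing is lost by waiting until an interval $[a_1,a_2]$ becomes flat, provided that the wealth meanwhile grows as if $a_2$ had already been reached.

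\begin{lemma}\label{lem:wait}
Let $L>0$, $a_1<a_2<a_3<L$ and $(t,w)\in S:=[0,L]\times[a_3,L]$. Let $\Omega_t=w$ and
$$d\Omega_s=\delta(a_2-\Omega_s)\,ds+e^{-\delta s}(\mu\,ds+\sigma\,dB_s).$$
Let $\rho_0$ be the first time $s\ge t$ at which $s=L$, or $\Omega_s\in\{a_3,L\}$, or $[a_1,a_2]$ is flat at $(s,\Omega_s)$. Then
$$v(t,w,a_1)\le\E v(\rho_0,\Omega_{\rho_0},a_1).$$
\end{lemma}

\begin{proof}
For $\varepsilon>0$ define $\rho_\varepsilon$ like $\rho_0$, with flatness replaced by the condition $v(s,\Omega_s,a_1)-v(s,\Omega_s,a_2)\le\varepsilon$. Put
$$g(t,w)=\E_{t,w}v(\rho_\varepsilon,\Omega_{\rho_\varepsilon},a_1),\qquad c=\sup_{(t,w)\in S}\big(v(t,w,a_1)-g(t,w)\big).$$
Then $0\le c<\infty$. Take $(t,w)\in S$ and any strategy started at time $t$ with $Y_{t-}=a_1$ and wealth $w$. Drive $\Omega$ by the same Brownian motion. Let $\rho$ be the first time at which $Y\ge a_2$ or ruin occurs. By \eqref{dW}, $W\le\Omega$ on $[t,\rho]$.

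On $\{\rho_\varepsilon\le\rho\}$, the monotonicity of $v$ gives
$$v(\rho_\varepsilon,W_{\rho_\varepsilon},Y_{\rho_\varepsilon})\le v(\rho_\varepsilon,\Omega_{\rho_\varepsilon},a_1)=g(\rho_\varepsilon,\Omega_{\rho_\varepsilon}).$$
On $\{\rho<\rho_\varepsilon\}$ we have
$$v(\rho,W_\rho,Y_\rho)\le v(\rho,\Omega_\rho,a_2)\le v(\rho,\Omega_\rho,a_1)-\varepsilon\le g(\rho,\Omega_\rho)+c-\varepsilon .$$
Here the first inequality follows from monotonicity if $Y_\rho\ge a_2$. Otherwise $\rho$ is the time of ruin, and the left-hand side equals $U(Y_\rho)\le U(a_2)\le v(\rho,\Omega_\rho,a_2)$.

By the strong Markov property, $\E g(\rho\wedge\rho_\varepsilon,\Omega_{\rho\wedge\rho_\varepsilon})=g(t,w)$. Lemma \ref{lem:cont}(b) at the time $\rho\wedge\rho_\varepsilon$ thus yields
$$\E U(Y_\infty)\le g(t,w)+(c-\varepsilon)^+ .$$
Taking suprema, we get $c\le(c-\varepsilon)^+$, and so $c=0$. Finally, $v(\cdot,\cdot,a_1)$ and $v(\cdot,\cdot,a_2)$ are continuous on the compact set $S$. Hence $\rho_\varepsilon\uparrow\rho_0$ as $\varepsilon\downarrow0$, and bounded convergence completes the proof.
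\end{proof}

\begin{theorem}\label{th:main}
Let $U$ be any utility function satisfying {\rm (B)}, and let $b$ be given by \eqref{b}. For all $x>0$ and $y\in\R$, the barrier strategy with barrier $b$ is optimal, that is, $\E U(Y_\infty)=V(0,x,y)$.
\end{theorem}

\begin{proof}
Let $\tau$ be as in Lemma \ref{lem:path}(c). The final value $Y_\infty$ of the barrier strategy equals $W^*_\tau$ if $\tau<\infty$. If $\tau=\infty$, it equals $\lim_{t\to\infty}W_t^*$, because $0\le e^{-\delta t}X_t\le e^{-\delta t}R_t\to0$.

Fix $L>\max\{x+y,0\}$. Put $\Omega^h=W^h-h$ and
$$\zeta_h=\inf\{t\ge0:\ t\ge L\ \text{ or }\ \Omega_t^h\ge L\ \text{ or }\ \Omega_t^h\le Y_t^h+3h\},\qquad N^h_t=v(t,\Omega_t^h,Y_t^h-h)$$
for $t\le\zeta_h$. By \eqref{Gamma},
\begin{equation}\label{Nbound}
U(y-1)\le N^h_{\zeta_h}\le\min\{\Gamma(0,L),\,\Gamma(0,x+y+\xi)\}.
\end{equation}

\emph{Step 1.} Let $\Q^h$ be the Cameron--Martin measure under which $\widetilde B_t=B_t-3h(e^{\delta t}-1)/\sigma$ is a Brownian motion on $[0,L]$. By \eqref{dW},
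$$d\Omega_t^h=\delta(Y_t^h+2h-\Omega_t^h)\,dt+e^{-\delta t}(\mu\,dt+\sigma\,d\widetilde B_t).$$
While $Y^h=a$, we are therefore in the situation of Lemma \ref{lem:wait} under $\Q^h$, with
$$(a_1,a_2,a_3)=(a-h,\ a+2h,\ a+3h).$$
The time $\rho_0$ is the earlier of the next move and $\zeta_h$. A move does not change $N^h$, because it takes place only when $[a-h,a+2h]$ is flat. The number of moves up to $\zeta_h$ is at most $(L-y)/h$. Applying Lemma \ref{lem:wait} successively, by the strong Markov property, we obtain
$$V(0,x,y-h)=N_0^h\le\E^{\Q^h}N^h_{\zeta_h}.$$
As $h\downarrow0$, $\Q^h$ tends to $\PP$ in total variation on $\mathcal F_L$. Lemma \ref{lem:cont}(a), \eqref{Nbound} and the reverse Fatou lemma give
\begin{equation}\label{step1}
V(0,x,y)\le\E\limsup_{h\downarrow0}N^h_{\zeta_h}.
\end{equation}

\emph{Step 2.} For $s>\tau$, the surplus belonging to the unstopped function $Y^*$ is at most $R_s-R_\tau$. Almost surely on $\{\tau<\infty\}$, it is therefore negative at some times $s>\tau$ arbitrarily close to $\tau$. At such a time $\Omega_s^h<Y_s^h$ for small $h$. Hence
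\begin{equation}\label{zeta}
\limsup_{h\downarrow0}\zeta_h\le\tau\quad\text{a.s.}
\end{equation}
Work on the event $\{x+y+\xi<L\}$, on which $\Omega^h$ never reaches $L$. Every sequence $h\downarrow0$ has a subsequence along which $\zeta_h$ converges to some $\zeta$ and one of the following alternatives holds throughout.

(i) $\Omega^h_{\zeta_h}\le Y^h_{\zeta_h}+3h$. Then $W^*_\zeta\le Y^*_{\zeta+}$, so $\zeta\ge\tau$, and $\zeta=\tau\le L$ by \eqref{zeta}. In the state at which $N^h_{\zeta_h}$ is evaluated, the surplus tends to $0$ and the wealth tends to $W_\tau^*$. Lemma \ref{lem:cont}(a) gives $\limsup N^h_{\zeta_h}\le U(W^*_\tau)$.

(ii) $\zeta_h=L$. Then $\tau\ge L$ by \eqref{zeta}, and $N^h_{\zeta_h}\le\Gamma(L,W_L^*)$ by \eqref{Gamma}.

Since $U\le\Gamma(L,\cdot)$, it follows that $\limsup_{h\downarrow0}N^h_{\zeta_h}\le\Theta_L$, where
$$\Theta_L=\begin{cases}U(W^*_\tau)&\text{if }x+y+\xi<L\text{ and }\tau<L,\\ \Gamma(L,W_L^*)&\text{if }x+y+\xi<L\text{ and }\tau\ge L,\\ \Gamma(0,x+y+\xi)&\text{if }x+y+\xi\ge L .\end{cases}$$

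\emph{Step 3.} All the variables $\Theta_L$ are bounded above by the integrable variable $\Gamma(0,x+y+\xi)$. By the first paragraph of the proof and the upper semicontinuity of $U$, we have $\limsup_{L\to\infty}\Theta_L\le U(Y_\infty)$ almost surely. So \eqref{step1} and the reverse Fatou lemma yield $V(0,x,y)\le\E U(Y_\infty)$. The opposite inequality holds by the definition of $V$.
\end{proof}

We record what the theorem says for the two utility functions considered in \cite{BJ}.

\begin{corollary}
\begin{itemize}
\item[(a)] For $U(z)=-e^{-\gamma z}$ with $\gamma>0$, the barrier $b(t)$ depends on time only. The right-continuous version of $\sup_{s\le t}(R_s-b(s))^+$, stopped at ruin, is optimal.
\item[(b)] For $U(z)=(z^+)^\gamma$ with $\gamma>0$, we have $b(t,y)=b(0,e^{\delta t}y)$. The barrier thus depends only on the past dividends accumulated with interest.
\end{itemize}
\end{corollary}

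\begin{proof}
In case (a), $V(t,x,y)=e^{-\gamma y}V(t,x,0)$. In case (b), $V(t,x,y)=e^{-\gamma\delta t}V(0,x,e^{\delta t}y)$. Insert these identities into \eqref{b}.
\end{proof}

\section{Other Criteria}

In discrete time, Theorem \ref{th:dom} covers every criterion that respects stochastic dominance. We now turn to the Brownian model with $y=0$ and a fixed initial surplus $x>0$. The following criteria are evaluated at time $0$, so the barrier may depend on $x$. Parts (c) and (d) use the well-known representations from \cite{RU} and \cite{LN}.

\begin{corollary}
Let $c\ge0$, $\alpha\in(0,1)$ and $\kappa>0$. Each of the following quantities attains its maximum over all strategies at a barrier strategy:
\begin{itemize}
\item[(a)] the probability $\PP(I\ge c)$ of reaching a target;
\item[(b)] the quantile $\sup\{z:\PP(I\ge z)\ge\alpha\}$;
\item[(c)] the lower tail mean $\max_m\{m-\alpha^{-1}\E(m-I)^+\}$, that is, minus the expected shortfall;
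\item[(d)] the mean--variance criterion $\E I-\kappa\operatorname{Var}I$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Apply Theorem \ref{th:main} with $U=1_{[c,\infty)}$.

(b) The optimal probability in (a) equals $V(0,x,-c)$ for $U=1_{[0,\infty)}$. It is continuous in $c$ by Lemma \ref{lem:cont}(a), equals $1$ at $c=0$, and tends to $0$ as $c\to\infty$. So there is a largest $c$ for which it is at least $\alpha$. The barrier strategy from (a) for this $c$ is optimal.

(c), (d) Both criteria have the form $\max_m\E u_m(I)$, with
$$u_m(z)=m-\alpha^{-1}(m-z)^+\qquad\text{and}\qquad u_m(z)=z-\kappa(z-m)^2,$$
respectively. The maximum is attained at an $\alpha$-quantile of $I$ in the first case and at $\E I$ in the second. By \eqref{cbound}, we may therefore restrict $m$ to a compact subinterval of $[0,\infty)$ that does not depend on the strategy. On this interval $\sup_D\E u_m(I)$ is Lipschitz in $m$, so it has a maximiser $m^*$. Any strategy that maximises $\E u_{m^*}(I)$ is then optimal. This proves (c).

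In case (d), $u_{m^*}$ increases up to $c=m^*+1/(2\kappa)$ and decreases afterwards. Apply Theorem \ref{th:main} to $U(z)=u_{m^*}(\min\{z,c\})\ge u_{m^*}(z)$, and let $I^*$ be the present value under the resulting strategy. Redefine the barrier to be infinite for $y\ge c$. By Lemma \ref{lem:path}(a) and (b), the smallest function satisfying \eqref{below} for the new barrier is $\min\{Y^*,c\}$. The new barrier strategy has the present value $\min\{I^*,c\}$, and
$$\E u_{m^*}(\min\{I^*,c\})=\E U(I^*)\ge\sup_D\E u_{m^*}(I).\qedhere$$
\end{proof}

There is also an approximate counterpart of Theorem \ref{th:dom}.

\begin{corollary}
Let $H$ be the distribution function of $I$ under an arbitrary strategy, and let $\varepsilon>0$. There is a lottery over finitely many barrier strategies, drawn at time $0$, for which the distribution function $\widetilde H$ of $I$ satisfies
$$\int_0^\infty(\widetilde H(z)-H(z))^+e^{-z}\,dz<\varepsilon .$$
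\end{corollary}

\begin{proof}
In $L^1([0,\infty),e^{-z}dz)$ consider the convex set $\mathcal C$ of all functions that lie above some such $\widetilde H$. If the assertion fails, $H$ is not in the closure of $\mathcal C$. By the Hahn--Banach theorem there is a bounded $\varphi$ with
$$\int_0^\infty H\varphi e^{-z}dz<\inf_{G\in\mathcal C}\int_0^\infty G\varphi e^{-z}dz ,$$
and necessarily $\varphi\ge0$ almost everywhere. For the utility $U(z)=\int_0^{z^+}\varphi(s)e^{-s}ds$, the given strategy is then strictly better than every barrier strategy. This contradicts Theorem \ref{th:main}.
\end{proof}

\section{Concluding remarks}

We have shown that in the Brownian model the utility function affects the position of the optimal barrier, but not the form of the optimal strategy. The solution is constructive. The value function is a limit of values obtained from the recursion \eqref{bellman}, the barrier is read off from \eqref{b}, and the optimal strategy is the monotone limit of the step functions $Y^h$. Besides the properties of the increments, the induction behind \eqref{intro} uses only that more dividends are better and that delay is harmful. This is why the attitude to risk plays no role.

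Several questions remain. We do not claim that the optimal strategy is unique or that the barrier is finite or continuous. Our argument bypasses the integral equation of \cite{GHSZ} and does not show that it has a solution of the kind assumed there. We do not know whether Theorem \ref{th:dom} holds exactly in continuous time. Finally, the step $x=-1$ in Lemma \ref{lem:exchange} relies on the absence of downward jumps. It would be interesting to know whether barriers are optimal for every utility function in the Cram\'er--Lundberg model with exponential claims.

\small
\begin{thebibliography}{99}

\bibitem{AT} S. Asmussen, M. Taksar (1997). Controlled diffusion models for optimal dividend pay-out, {\it Insurance Math. Econom.} {\bf 20}, 1--15.

\bibitem{BJ} N. B\"auerle, A. Ja\'skiewicz (2015). Risk-sensitive dividend problems, {\it Europ. J. Oper. Res.} {\bf 242}, 161--171. arXiv:1306.4442.

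\bibitem{BR} N. B\"auerle, U. Rieder (2014). More risk-sensitive Markov decision processes, {\it Math. Oper. Res.} {\bf 39}, 105--120.

\bibitem{DE} T. De Angelis, E. Ekstr\"om (2017). The dividend problem with a finite horizon, {\it Ann. Appl. Probab.} {\bf 27}, 3525--3546.

\bibitem{deF} B. de Finetti (1957). Su un'impostazione alternativa della teoria collettiva del rischio, {\it Transactions of the XVth International Congress of Actuaries} {\bf 2}, 433--443.

\bibitem{DS} C. Derman, R.E. Strauch (1966). A note on memoryless rules for controlling sequential control processes, {\it Ann. Math. Statist.} {\bf 37}, 276--278.

\bibitem{EK} J. Eisenberg, P. Kr\"uhner (2023). Measuring the suboptimality of dividend controls in a Brownian risk model, {\it Adv. Appl. Probab.} {\bf 55}, 1442--1472.

\bibitem{GS} H.U. Gerber, E.S.W. Shiu (2004). Optimal dividends: analysis with Brownian motion, {\it N. Am. Actuar. J.} {\bf 8}, 1--20.

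\bibitem{GHSZ} P. Grandits, F. Hubalek, W. Schachermayer, M. \v{Z}igo (2007). Optimal expected exponential utility of dividend payments in a Brownian risk model, {\it Scand. Actuar. J.} {\bf 2007}(2), 73--107.

\bibitem{JS} M. Jeanblanc-Picqu\'e, A.N. Shiryaev (1995). Optimization of the flow of dividends, {\it Russian Math. Surveys} {\bf 50}, 257--277.

\bibitem{Ka} S. Karlin, Total Positivity, Vol. I, Stanford University Press, Stanford, 1968.

\bibitem{KD} H.J. Kushner, P. Dupuis, Numerical Methods for Stochastic Control Problems in Continuous Time, 2nd ed., Springer, New York, 2001.

\bibitem{LN} D. Li, W.-L. Ng (2000). Optimal dynamic portfolio selection: multiperiod mean-variance formulation, {\it Math. Finance} {\bf 10}, 387--406.

\bibitem{Miao} L. Miao (2026). When are dividend barriers optimal? A distributional characterization in renewal risk models, arXiv:2611.00827.

\bibitem{Mo} J.E. Morrill (1966). One-person games of economic survival, {\it Naval Res. Logist. Quart.} {\bf 13}, 49--69.

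\bibitem{PS} G. Peskir, A. Shiryaev, Optimal Stopping and Free-Boundary Problems, Birkh\"auser, Basel, 2006.

\bibitem{RU} R.T. Rockafellar, S. Uryasev (2000). Optimization of conditional value-at-risk, {\it J. Risk} {\bf 2}, 21--41.

\bibitem{SLG} S.E. Shreve, J.P. Lehoczky, D.P. Gaver (1984). Optimal consumption for general diffusions with absorbing and reflecting barriers, {\it SIAM J. Control Optim.} {\bf 22}, 55--75.

\bibitem{To} D.M. Topkis, Supermodularity and Complementarity, Princeton University Press, Princeton, 1998.

\end{thebibliography}

\end{document}
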